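# Dyson II model: exact growth laws for charge and entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of the free-fermion chain whose random bonds come in equal pairs, for Gamma-distributed couplings with any shape parameter $W$. We prove upper and lower bounds that agree up to constant factors at every large time, without time averaging. For $W<2$ the disorder-averaged mean-square displacement grows as $t^{2W/(2+W)}$, and the entanglement entropy after a quench grows as $\log t$. This proves the behavior found numerically by De Tomasi, Roy and Bera and gives its exponent. That behavior ends at $W=2$. Beyond this point charge is superdiffusive and entanglement grows as a power of time, with a second transition at $W=4$. In every regime the entropy is comparable to the first absolute moment of the wave packet.

## I. INTRODUCTION

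A disordered chain can transport charge if its localization length diverges at a single energy. The chain with pairwise equal random bonds, known as the Dyson II model [1], has such an energy at the band center. De Tomasi, Roy and Bera [2] simulated it with Gamma-distributed bonds. They found subdiffusive spreading, with fitted exponents, together with logarithmic entanglement growth, and they argued that this combination persists at weaker disorder.

The static properties have been studied through the equivalent chain of random springs. Its density of states and localization length pass through three regimes as weak springs become more frequent [3–5]. The ground state of the related spin chain also changes with disorder strength [6]. For weak disorder, heuristic sums over localized modes give a $t^{3/2}$ spreading law in dimer and harmonic chains [7,8].

The closest rigorous results on transport concern time averages and couplings bounded away from zero. Exact exponents are known for random polymer models [9,10] and mosaic operators [11]. There are nonmatching bounds for divergence-form operators [12], and a logarithmic lower bound for uncorrelated bonds [13]. For entanglement, localization at all energies implies boundedness after a quench [14], and the random dimer model has a logarithmic lower bound in its ground state [15]. None of these results covers heavy-tailed weak links, or gives the growth of entanglement in time near a critical energy.

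In this article we find the order of growth of the entropy and of all moments of order $q\ge1$, for every disorder strength. Section II introduces the model and a localization bound that is uniform down to zero energy. Section III states and proves the growth laws, and Sec. IV concludes. The appendices prove the one-particle estimates.

## II. MODEL AND LOCALIZATION LENGTH

The hopping amplitudes are $J_{2n-1}=J_{2n}=b_n$, $n\in\mathbb Z$. The $b_n$ are independent, with density proportional to $b^{W-1}e^{-Wb}$, so $W$ is the parameter $W_1$ of Ref. [2]. For every decay exponent $\alpha>0$ in the generalized model of Ref. [2], the couplings near the center of the chain converge to these in the thermodynamic limit.

Cell $n$ consists of sites $2n-1$ and $2n$. Write the amplitudes there as $(-1)^nu_n$ and $(-1)^nv_n$. The one-particle Hamiltonian becomes

$$(H\psi)^u_n=w_{n-1}-w_n,\qquad (H\psi)^v_n=b_n(u_{n+1}-u_n),\qquad w_n=b_nv_n. \tag{1}$$

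It is almost surely essentially self-adjoint, by Carleman's criterion. It anticommutes with $\Gamma=\Pi_u-\Pi_v$, where $\Pi_\sigma$ projects on sublattice $\sigma$. In terms of the resistances $r_n=b_n^{-2}$, the equation $H\psi=z\psi$ reads

$$u_{n+1}=u_n+zr_nw_n,\qquad w_{n+1}=w_n-zu_{n+1}. \tag{2}$$

The density of $r_n$ is $g(x)\propto x^{-1-W/2}e^{-W/\sqrt x}$. Since the exponential factor is increasing,

$$xg(x)\le \tfrac W2\,\mathbb P(r>x)\quad(x>0),\qquad \mathbb P(r>x)\asymp x^{-W/2}\quad(x\ge1). \tag{3}$$

An overline or $\mathbb E$ denotes the disorder average. The positive constants $c,C,\delta$ may change from line to line and may depend on $W$ and on the order of a moment. We write $\asymp$ for equality up to such constants.

For an energy $\varepsilon>0$, let $s$ be the unique solution of $\mathbb E\min(1,r/s)=\varepsilon^2s$. Define

$$\frac1\ell=\mathbb E\min(1,r/s),\qquad \frac1\xi=\mathbb E\min(1,r/s)^2,\qquad \tau=\frac{\xi}{\varepsilon\ell}. \tag{4}$$

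Then $\varepsilon^2s\ell=1$ and $1\le\ell\le\xi$. Here $\ell$ plays the role of the wavelength, $s$ is the typical resistance of one wavelength, $\xi$ is the localization length, and $\tau$ is the time needed to cross it. Equation (3) gives Table I, whose powers agree with Refs. [3–5].

**Table I.** Orders of magnitude as $\varepsilon\to0$, with $\Lambda=\log(1/\varepsilon)$.

| | $\ell$ | $\xi$ | $\tau$ |
|---|---|---|---|
| $W<2$ | $\varepsilon^{-2W/(2+W)}$ | $\varepsilon^{-2W/(2+W)}$ | $\varepsilon^{-1}$ |
| $W=2$ | $\varepsilon^{-1}\Lambda^{-1/2}$ | $\varepsilon^{-1}\Lambda^{1/2}$ | $\varepsilon^{-1}\Lambda$ |
| $2<W<4$ | $\varepsilon^{-1}$ | $\varepsilon^{-W/2}$ | $\varepsilon^{-W/2}$ |
| $W=4$ | $\varepsilon^{-1}$ | $\varepsilon^{-2}\Lambda^{-1}$ | $\varepsilon^{-2}\Lambda^{-1}$ |
| $W>4$ | $\varepsilon^{-1}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |

Let $P_{>d}$ and $P_{\le0}$ project on the indicated cells. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

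**Theorem 1.** *Let $f$ be continuous, with $|f|\le1$ and support in $\varepsilon/2\le|E|\le2\varepsilon$. For all integers $d\ge0$,*

$$\mathbb E\,\|P_{>d}f(H)P_{\le0}\|_1\le\begin{cases}C(\xi/\ell)\,e^{-cd/\xi},&\varepsilon\le1,\\ C\varepsilon^{-1}e^{-cd},&\varepsilon>1.\end{cases} \tag{5}$$

The prefactor $\xi/\ell$ counts the states of the energy shell within one localization length. The proof is in Appendix B.

## III. DYNAMICAL PROPERTIES

Put $U(t)=e^{-itH}$, and let $e_\sigma$ be the site of type $\sigma\in\{u,v\}$ in cell $0$. Let $p^\sigma_t(n)$ be the averaged probability that $U(t)e_\sigma$ is found in cell $n$, and set

$$M_q^\sigma(t)=\sum_n|n|^qp_t^\sigma(n).$$

Dropping $\sigma$ means averaging over the two sublattices. The mean-square displacement of Ref. [2] is comparable to $M_2^\sigma$, because the averaged packet is symmetric about its initial site.

For the quench we start from a product state with occupation numbers $n_i\in\{0,1\}$, collected in a diagonal matrix $\hat n$. With $P=P_{>0}$ and $\mathcal C=U\hat nU^*$, the half-chain entropy is [16]

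$$S(t)=\operatorname{Tr}h(P\mathcal CP),\qquad h(x)=-x\log x-(1-x)\log(1-x).$$

For large $t$, choose $\varepsilon_t$ with $\tau(\varepsilon_t)=t$, and let $\xi_t,\ell_t$ be the corresponding lengths.

**Theorem 2.** *Fix $W>0$, $q>1$ and $\sigma$. Let the initial product state be the Néel state, or a random state with independent fair occupations. In the latter case $\overline{S}$ includes the average over occupations. For all sufficiently large $t$,*

$$M_q^\sigma(t)\asymp \xi_t^{\,q}/\ell_t,\qquad \overline{S(t)}\asymp M_1^\sigma(t)\asymp\mathcal S(t), \tag{6}$$

*with the functions in Table II. The upper bound on $\overline{S(t)}$ holds for every occupation pattern.*

**Table II.** Growth laws.

| | $\xi_t$ | $\ell_t$ | $M_2^\sigma(t)$ | $\mathcal S(t)$ |
|---|---|---|---|---|
| $W<2$ | $t^{2W/(2+W)}$ | $t^{2W/(2+W)}$ | $t^{2W/(2+W)}$ | $\log t$ |
| $W=2$ | $t(\log t)^{-1/2}$ | $t(\log t)^{-3/2}$ | $t(\log t)^{1/2}$ | $(\log t)^2$ |
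| $2<W<4$ | $t$ | $t^{2/W}$ | $t^{2-2/W}$ | $t^{1-2/W}$ |
| $W=4$ | $t$ | $(t\log t)^{1/2}$ | $t^{3/2}(\log t)^{-1/2}$ | $(t/\log t)^{1/2}$ |
| $W>4$ | $t$ | $t^{1/2}$ | $t^{3/2}$ | $t^{1/2}$ |

At $W=0.4,\ 0.8,\ 1.2$ the exponent of $M_2$ is $1/3,\ 4/7,\ 3/4$. The fits in Ref. [2] were $0.35,\ 0.59,\ 0.78$. All three values of $W$ lie below the first transition.

### A. Entanglement and the first moment

The matrix $U$ is symmetric and the disorder is stationary. Hence $p_t$ is even in $n$, and counting pairs of cells gives

$$\mathbb E\|P_{>d}U(t)P_{\le0}\|_2^2=2\sum_{n>d}(n-d)\,p_t(n). \tag{7}$$

At $d=0$ this equals $M_1(t)$. We claim that

$$\tfrac12\log 2\;M_1(2t)\le\overline{S(t)}\le4\log2\;\mathbb E\|P_{>0}U(t)P_{\le0}\|_1. \tag{8}$$

As in Ref. [14], we bound $h$ by functions of $x(1-x)$. The standard inequalities $4\log2\;x(1-x)\le h(x)\le2\log2\sqrt{x(1-x)}$, together with $\mathcal C^2=\mathcal C$, give

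$$4\log2\,\|P\mathcal CP^\perp\|_2^2\le S\le2\log2\,\|P\mathcal CP^\perp\|_1.$$

Since $P$ commutes with $\hat n$,

$$\|P\mathcal CP^\perp\|_1=\tfrac12\|[P,\mathcal C]\|_1\le\|[P,U]\|_1=2\|PUP^\perp\|_1.$$

This proves the upper bound in (8) for every pattern.

For the lower bound, chiral symmetry gives

$$2U(t)\Pi_\sigma U(t)^*-1=\pm U(2t)\Gamma. \tag{9}$$

The Néel state has $\hat n=\Pi_\sigma$, so for it $\|P\mathcal CP^\perp\|_2^2=\frac14\|PU(2t)P^\perp\|_2^2$. For any pattern,

$$\|P\mathcal CP^\perp\|_2^2=\tfrac12\sum_{i\ne j}|(U^*PU)_{ij}|^2(n_i-n_j)^2 .$$

If $\mathbb P(n_i\neq n_j)\ge1/2$ for all $i\ne j$, the average of this sum is at least half its Néel value. This proves (8).

### B. Upper bounds, $W>0$

Fix a smooth even function $0\le\theta\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. We split the spectrum using

$$1=\theta(E/\varepsilon_t)+\sum_{j\ge1}\big[\theta(E/2^j\varepsilon_t)-\theta(E/2^{j-1}\varepsilon_t)\big].$$

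Theorem 1 controls the shells. For the central piece we need a Combes–Thomas bound at the correct velocity $\varepsilon\ell$.

Take $\varepsilon=\varepsilon_t$, so that $\varepsilon t=\xi/\ell\ge1$. Let $G(z)=(H-z)^{-1}$, with $z=E+i\eta$, $|E|\le2\varepsilon$ and $0<|\eta|\le\varepsilon$. A vector $\psi$ in the range of $G(z)P_{\le0}$ solves (2) in the positive cells. Summation by parts shows that $|\eta|$ times its squared norm to the right of site $u_n$ equals $|\mathrm{Im}(\bar u_nw_n)|$.

Divide the positive cells into blocks $B$ of $\lceil\ell\rceil$ cells, and put $y_B=s^{-1}\sum_{n\in B}r_n$. Let $\|\psi\|_B$ and $\|\psi\|_{>B}$ be the norms on $B$ and to its right. Choosing the cell of $B$ where $|u_n|$ is smallest and using (A2), we get

$$|\eta|\,\|\psi\|_{>B}^2\le C\varepsilon\,(1+1/y_B)^{1/2}\,\|\psi\|_B^2.$$

By (A1), the independent events $y_B\ge c$ have probability at least $1/2$. Across each such block, the squared norm of the tail drops by a factor of at least $1+c|\eta|/\varepsilon$. The operator $P_{>d}G(z)P_{\le0}$ has rank one, so

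$$\mathbb E\|P_{>d}G(z)P_{\le0}\|_1\le C|\eta|^{-1}e^{-c|\eta|d/(\varepsilon\ell)}. \tag{10}$$

For $|t'|\le t$, the function $f(E)=e^{-it'E}\theta(E/\varepsilon)$ satisfies $|f^{(k)}|\le C_kt^k$. Its almost analytic extension

$$\tilde f(z)=\theta(2t\eta)\sum_{k\le N}f^{(k)}(E)\frac{(i\eta)^k}{k!}$$

is supported in $|E|\le2\varepsilon$, $|\eta|\le1/t$, and obeys $|\bar\partial\tilde f|\le C_Nt(t|\eta|)^N$. Insert (10) in the Helffer–Sjöstrand formula $f(H)=\pi^{-1}\int\bar\partial\tilde f\,G(z)\,dE\,d\eta$. For $N\ge1$ this gives

$$\mathbb E\|P_{>d}f(H)P_{\le0}\|_1\le C_N\,\varepsilon t\int_0^1x^{N-1}e^{-cxd/\xi}dx\le C_N\frac\xi\ell\Big(1+\frac d\xi\Big)^{-N}.$$

Adding the shells, we find for all $|t'|\le t$

$$\mathbb E\|P_{>d}U(t')P_{\le0}\|_1\le C_N\sum_{\substack{\varepsilon=2^j\varepsilon_t\le1\\ j\ge0}}\frac\xi\ell\Big(1+\frac d\xi\Big)^{-N}. \tag{11}$$

At $d=0$ the sum is of order $\mathcal S(t)$, by Table I. A contraction satisfies $\|\cdot\|_2^2\le\|\cdot\|_1$, so (7) and (8) give the upper bounds on $M_1$ and $\overline S$.

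For $q>1$, use $n^q\le C\sum_{0\le d<n}(1+d)^{q-2}(n-d)$. Equations (7) and (11), with $N>q$, then give

$$M_q(t')\le C\sum_{\varepsilon}\xi^q/\ell\le C\,\xi_t^{\,q}/\ell_t,\qquad |t'|\le t. \tag{12}$$

The last step holds because the terms decrease geometrically in $j$. Finally, $M_q^\sigma\le2M_q$.

### C. Lower bounds, $W>0$

Consider a weight $\omega(n)$ that is a positive mixture of the functions $1-\cos kn$. Examples are $|n|$, $1-e^{-n^2/\xi^2}$ and, as a limit, $n^2$. The averages $\Psi^\sigma(t)=\sum_n\omega(n)p_t^\sigma(n)$ are even in $t$ and satisfy

$$\sqrt{\Psi(t+t')}\le\sqrt{\Psi(t)}+\sqrt{\Psi(t')},\qquad \Psi(2t)\le8\Psi^\sigma(t). \tag{13}$$

It suffices to check this for $\omega=1-\cos kn$. On translation-covariant operators, the norm $\|A\|_*^2=\frac12\sum_\sigma\mathbb E\|Ae_\sigma\|^2$ comes from the trace per site. It is therefore invariant under adjoints and under multiplication by covariant unitaries. Let $X$ be the cell index and $U_k=e^{ikX}Ue^{-ikX}$. Then

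$$2\Psi=\|U_k-U\|_*^2,\qquad \Psi^\sigma=\|(U_k-U)\Pi_\sigma\|_*^2.$$

The group law gives the first inequality in (13). Equation (9) gives $\|U_k(2t)-U(2t)\|_*\le4\|(U_k(t)-U(t))\Pi_\sigma\|_*$, which is the second.

Write $\Psi_\xi$ for the average with weight $1-e^{-n^2/\xi^2}$. Appendix C proves the following.

**Lemma 3.** *For every sufficiently small $\varepsilon$, there is a time $t'\in[0,\tau]$ with $\Psi_\xi(t')\ge c/\ell$.*

We now pass from this unspecified time to a prescribed time $t$. Put $\mu(t)=\xi_t^2/\ell_t$, and apply the lemma at $\varepsilon_{At}$, where $A\geq1$ is a constant. Since $M_2\ge\xi^2\Psi_\xi$, some $t'\le At$ has $M_2(t')\ge c\mu(At)$. Write $t'$ as an integer multiple of $t$ plus a remainder smaller than $t$. Equations (12) and (13) give

$$\sqrt{c\mu(At)}\le A\sqrt{M_2(t)}+\sqrt{C\mu(t)}.$$

The explicit form of $\mu$ shows that $\mu(At)\ge cA^\delta\mu(t)$. Fixing $A$ large enough yields $M_2(t)\ge c\mu(t)$. By (13), the same bound holds for $M_2^\sigma$.

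The moments are log-convex in $q$. We combine this lower bound with (12) at $q=3/2$ and $q=3$, and obtain

$$M_q^\sigma(t)\ge c\,\xi_t^{\,q}/\ell_t\qquad\text{for every }q\ge1.$$

This proves the first part of (6). For $W>2$ we have $\xi_t/\ell_t\asymp\mathcal S(t)$, so (8) also proves the second part.

### D. The logarithmic regime, $0<W\le2$

Here all shells contribute to $M_1$, so we need lower bounds on many scales at one time. We first show that, uniformly in $\xi$,

$$|\Psi_\xi(t+t')-\Psi_\xi(t)|\le Ct^{-\delta}\qquad(0\le t'\le t^{1/4}). \tag{14}$$

Let $L=\lfloor t^{1/2}\rfloor$. Let $\chi$ project on the cells $|n|\le L$, and put $H_L=\chi H\chi$. Take $\varepsilon_1=t^{-1/8}$, so that $\xi(\varepsilon_1)\le Ct^{1/4}$.

By (A4), the vector $\theta(H/\varepsilon_1)e_\sigma$ has mean norm at most $C\ell(\varepsilon_1)^{-1/2}\le Ct^{-\delta}$. The rest of the packet is

$$\psi(t'')=U(t'')[1-\theta(H/\varepsilon_1)]e_\sigma.$$

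Theorem 1 gives $\mathbb E\|(1-\chi)\psi(t'')\|\le Ce^{-ct^{1/4}}$ for every $t''$. Moreover, $\chi\psi$ solves the Schrödinger equation for $H_L$ with a source of norm at most $(b_L+b_{-L-1})\|(1-\chi)\psi\|$. Duhamel's formula and Cauchy–Schwarz therefore give

$$\mathbb E\|(U(t'')-e^{-it''H_L})e_\sigma\|\le Ct^{-\delta}\qquad(0\le t''\le2t).$$

In the finite chain, replacing $t$ by $t+t'$ is the same as multiplying its $2L+1$ couplings by $1+t'/t$. This changes their joint Gamma law by at most $CLt'/t\le Ct^{-1/4}$ in total variation. The weight in $\Psi_\xi$ lies in $[0,1]$, so (14) follows.

Choose $\delta'>0$ so small that $\tau\le t^{1/4}$ and $\ell\le t^{\delta/2}$ whenever $\varepsilon\ge t^{-\delta'}$. For all such $\varepsilon$ below a fixed $\varepsilon_0$, Lemma 3, (13) and (14) give

$$c/\ell\le\Psi_\xi(t')\le2\Psi_\xi(t)+2\Psi_\xi(t+t')\le4\Psi_\xi(t)+Ct^{-\delta}.$$

Thus $\Psi_\xi(t)\ge c/\ell$. As $\varepsilon$ runs over dyadic values, $\xi$ grows geometrically, so $\sum_\varepsilon\xi(1-e^{-n^2/\xi^2})\le C|n|$. Consequently

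$$M_1(t)\ge c\sum_{t^{-\delta'}\le\varepsilon\le\varepsilon_0}\xi/\ell\asymp\mathcal S(t).$$

Together with (8) and (13), this completes the proof of Theorem 2. ∎

### E. Finite chains

**Corollary 4.** *Take an open chain containing the cells $|n|\le L$, with $L$ large. Start from the Néel state or a uniformly random half-filled product state. The infinite-time average of $\overline S$ is at least $c\,\mathcal S(L)$.*

*Proof.* Let $U_L$ be the evolution of the finite chain, and put $F(t)=\mathbb E\|[P,U_L(t)]\|_2^2$. The argument for (8) gives $\overline{S(t)}\ge cF(2t)$. The function $\sqrt F$ is even and subadditive, so $F(t)\le2F(t')+2F(t+t')$. Averaging over $t'$ shows that the time average of $F$ is at least $F(t)/4$, for any $t$.

For a site $e$ next to the cut and $n\ge2$, the norms $a_n=\|P_{>n}U(t)e\|$ satisfy $\dot a_n\le b_na_{n-1}$. Hence $a_n\le b_2\cdots b_n\,t^{n-1}/(n-1)!$, and similarly on the left. For $|t|\le cL$, Duhamel's formula then makes $(U-U_L)e$ exponentially small in $L$, in mean square.

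Now use $[P,U(t)]=-i\int_0^tU(t-t')[P,H]U(t')\,dt'$. The operator $[P,H]$ involves only the two sites at the cut. It follows that $F(cL)\ge M_1(cL)-1\ge c'\mathcal S(L)$. ∎

The $\log L$ saturation law proposed in Ref. [2] therefore fails for $W\ge2$.

## IV. CONCLUSION

The Dyson II chain has two dynamical transitions, at $W=2$ and $W=4$. These are the points at which the mean and the variance of the resistance become finite. Subdiffusion and $\log t$ entanglement growth occur exactly when the mean resistance is infinite.

The proof also explains why these two behaviors coexist. Entanglement follows the first moment of the packet. For $W<2$, a fraction of order $1/\ell$ travels a distance of order $\ell$ on each dyadic scale. Every scale then contributes equally to the first moment, while the largest scale dominates the second.

Our results concern disorder averages and do not determine the prefactors. For finite chains we have proved only the lower bound on saturation.

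## APPENDIX A: ESTIMATES ON ONE WAVELENGTH

Let $\varepsilon\le1$. A block $B$ has $m=\lceil\ell\rceil$ cells, resistance $R_B=\sum_Br_n$, and $y_B=R_B/s$.

**Block resistance.** For $\lambda\ge1$,

$$\mathbb P(y_B>\lambda)+\mathbb P(y_B<1/\lambda)\le C\lambda^{-\delta}. \tag{A1}$$

Put $\Theta(x)=\mathbb E\min(1,r/x)$. By (3), $\Theta(\lambda x)\le C\lambda^{-\delta}\Theta(x)$ for $x$ bounded away from zero. The upper tail is at most $m\Theta(\lambda s)\le C\lambda^{-\delta}$.

For the lower tail with $\lambda\le s^2$, the exponential Markov inequality gives

$$\mathbb P(y_B<\lambda^{-1/2})\le \exp\big[1-cm\Theta(s/\sqrt\lambda)\big]\le Ce^{-c\lambda^{\delta/2}}.$$

For $\lambda>s^2$, the lower tail is at most $\mathbb P(r<\lambda^{-1/2})\le\lambda^{-1/2}\,\mathbb Eb^2$.

**Control of $w$.** If $\psi$ solves (2) on $B$ and $|z|\le3\varepsilon$, then

$$s\max_B|w_n|^2\le C(1+1/y_B)\|\psi\|_B^2. \tag{A2}$$

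Indeed, $\min_B|w_n|^2\le\|v\|_B^2/R_B$. The oscillation of $w$ on $B$ is at most $|z|\sqrt m\,\|u\|_B$, and $|z|^2m\le C/s$.

**Control of $u$ by $v$.** Let $B=B_1\cup B_2\cup B_3$ be a triple of consecutive blocks, and put $\Lambda_B=\sum_i(y_{B_i}+1/y_{B_i})$. Solutions with $\varepsilon/2\le|E|\le2\varepsilon$ satisfy

$$\|\psi\|_B\le C\Lambda_B\|v\|_B. \tag{A3}$$

To see this, choose $n_i\in B_i$ minimizing $|w|$, for $i=1,3$. The sum in $w_{n_1}-w_{n_3}=E\sum_{n_1<n\le n_3}u_n$ has at least $m$ terms. The mean of $u$ on this stretch is therefore at most

$$\big(R_{B_1}^{-1/2}+R_{B_3}^{-1/2}\big)\frac{\|v\|_B}{|E|m}$$

in modulus. The oscillation of $u$ on $B$ is at most $|E|\sqrt{R_B}\,\|v\|_B$. Add the two bounds, multiply by $\sqrt{3m}$, and use $\varepsilon^2s\ell=1$.

**Number of states.** For a block $B$, in a finite or infinite chain,

$$\operatorname{Tr}\big[\chi_B\mathbf 1(|H|\le2\varepsilon)\big]\le C\nu_B,\qquad \nu_B=1+\sum_{n\in B}\min(1,r_n/s),\qquad \mathbb E\nu_B^2\le C. \tag{A4}$$

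The trace is at most five times $\varepsilon\,\mathrm{Im}\operatorname{Tr}\chi_BG(i\varepsilon)$. Deleting a bond changes $G(i\varepsilon)$ by an operator of rank at most two, so it changes this quantity by at most four.

Disconnect $B$ from the rest of the chain. Isolate its last $v$ site and every $v_n$ with $r_n>s$. This takes at most $C\nu_B$ deletions and leaves at most $C\nu_B$ pieces. A piece with $k$ sites of type $u$ and resistance $R$ has one zero mode. Kirchhoff's formula for its other eigenvalues gives

$$\sum_{E\ne0}E^{-2}=\frac2k\sum_{i<j}R_{ij}\le kR,$$

where $R_{ij}$ is the resistance between two $u$ sites. The piece thus contributes at most $1+\varepsilon^2mR\le1+2R/s$. Summing over pieces proves the trace bound.

The moment bound holds because $\nu_B-1$ is a sum of independent variables in $[0,1]$ with total mean at most two. By stationarity, (A4) also bounds the averaged spectral weight of $[-2\varepsilon,2\varepsilon]$ at a site by $C/\ell$.

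## APPENDIX B: PROOF OF THEOREM 1

We use the transfer-operator approach of Kunz and Souillard [17]. The use of an uncertainty principle to bound such an operator goes back to Shubin, Vakilian and Wolff [18]. Here the bounds must be uniform as $E\to0$. By chiral symmetry it suffices to take $E\in I=(\varepsilon/2,2\varepsilon)$.

### 1. Contraction at rate $1/\xi$

A matrix $A\in SL(2,\mathbb R)$ acts on $Z=u/w$ by a Möbius map. It acts unitarily on $L^2(\mathbb R)$ by

$$(V(A)F)(A\cdot Z)=|A_{21}Z+A_{22}|\,F(Z).$$

The matrix that advances $(u_n,w_n)$ by one cell, and its average in this representation, are

$$T_n=\begin{pmatrix}1&0\\-E&1\end{pmatrix}\begin{pmatrix}1&Er_n\\0&1\end{pmatrix},\qquad K=\mathbb E\,V(T_n).$$

We prove that, for every $\varepsilon>0$,

$$\|K^d\|\le Ce^{-cd/\xi}. \tag{B1}$$

*Loss in one step.* The characteristic function $\hat g$ of $r$ satisfies $1-|\hat g(x)|^2\ge c\,\mathbb E\min(1,x^2r^2)$. For small $x$, write the left side as $\mathbb E[1-\cos x(r-r')]$ with an independent copy $r'$. Restrict to $r'\le1$ and $2\le r\le1/|x|$, and use (3). Away from $x=0$, $|\hat g|$ is bounded away from one.

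The operator $K$ is a convolution followed by a unitary. Since $\min(1,ab)\ge\min(1,a)\min(1,b)$, we obtain

$$\|F\|^2-\|KF\|^2\ge\frac c\xi D(F),\qquad D(F)=\int\min(1,\varepsilon^2s^2k^2)\,|\hat F(k)|^2dk. \tag{B2}$$

*Uncertainty principle.* For any $A$,

$$D(F)+D(V(A)F)\ge c\min(1,\varepsilon^2s^2A_{21}^2)\,\|F\|^2. \tag{B3}$$

Translations preserve $D$. Multiplying $A$ by translations on both sides, we may assume that it acts as $Z\mapsto-a^2/Z$, where $a=1/|A_{21}|$. One of $F$ and $V(A)F$ then has at least half its squared norm in $[-a,a]$.

By Cauchy–Schwarz, the frequencies $|k|\le1/(8a)$ contribute at most $\|F\|/\sqrt{4\pi}$ to the norm on that interval. A fixed fraction of the norm must therefore lie at higher frequencies. This proves (B3).

*Rotation within one wavelength.* Let $n=\max(1,\lfloor\ell/8\rfloor)$ and $A=T_{n-1}\cdots T_0$. We claim that $\varepsilon s|A_{21}|\ge c$ with probability at least $7/8$. For $\ell<8$ this follows from $A_{21}=-E$.

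Otherwise, the total resistance $R$ of these $n$ cells is at most $s$ with probability at least $1-n/\ell\ge7/8$. In that case $E^2nR\le1/2$. Induction in (2), starting from $(u,w)=(1,0)$, keeps $u$ in $[1/2,1]$. Hence $|A_{21}|\ge En/2$, which proves the claim.

*Iteration.* Take $\|F\|=1$, and put $F_i=K^iF$ and $\Delta=1-\|F_{2n}\|^2$. Since $\mathbb EV(A)=K^n$, for $0\le i<n$ we have

$$\mathbb E\|V(A)F_i-F_{i+n}\|^2=\|F_i\|^2-\|F_{i+n}\|^2\le\Delta.$$

Averaging (B3) over $A$ therefore gives

$$c(1-\Delta)\le D(F_i)+2D(F_{i+n})+2\Delta.$$

By (B2), $\sum_{i<2n}D(F_i)\le C\xi\Delta$. Averaging over $i$ yields $\Delta\ge cn/\xi$, and (B1) follows.

### 2. A crossing probability

Restrict $H$ to a chain with end sites $u_{n_-}$ and $u_{n_+}$. Choose $-n_-$ and $n_+$ uniformly in $\{L,\dots,2L-1\}$, independently of each other and of the bonds. Averages now include this choice. Let $\psi^\mp$ solve (2) with the left and right boundary conditions, respectively, and put $Z_n=u_n^-/w_n^-$. For fixed $n$ and all large $L$,

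$$\sup_x\mathbb P(Z_n<x<Z_n+Er_n)\le C/\ell. \tag{B4}$$

For $\varepsilon>1$ this is trivial, since $\ell\le C$. For $\varepsilon\le1$ we use node counting [19].

By stationarity, the probability is $1/L$ times the expected number of such crossings in $L$ consecutive steps of one left solution. These steps lie within $3L$ cells of the boundary. Both operations in (2) increase $Z$, unless $w$ changes sign. Thus a sign change separates any two crossings of $x$.

By Sturm oscillation, the number of sign changes is at most the number of eigenvalues in $(0,E]$ of a chain of $3L$ cells, plus a constant. Its mean is at most $CL/\ell$ by (A4). This proves (B4).

### 3. Eigenfunctions on the $v$ sublattice

Let $J$ and $J'$ be fixed finite intervals of cells, with $n_1=\max J<n_2=\min J'$. Let $\phi_j=(u^{(j)},v^{(j)})$ be the normalized eigenvectors, with energies $E_j$. We show that, for large $L$,

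$$\mathbb E\sum_{E_j\in I}\|v^{(j)}\|_J\|v^{(j)}\|_{J'}\le C\frac{\sqrt{|J||J'|}}{\ell}\,e^{-c(n_2-n_1)/\xi}. \tag{B5}$$

Almost surely, no eigenvector in the sum has $w_{n_2}=0$. Otherwise the two independent chains on either side of $v_{n_2}$ would share a nonzero eigenvalue. Such eigenvalues have no atoms, because they scale linearly with a common factor in the couplings.

The $E_j$ are therefore the zeros of

$$\Phi(E)=u^-_{n_2}/w^-_{n_2}-u^+_{n_2}/w^+_{n_2}.$$

Differentiating (2) gives $\Phi'(E_j)=(w^{(j)}_{n_2})^{-2}$. Hence the sum in (B5) is at most

$$\liminf_{\kappa\to0}\int_I\frac{\|v^-\|_J}{|w^-_{n_2}|}\,\frac{\|v^+\|_{J'}}{|w^+_{n_2}|}\,\frac{\mathbf 1(|\Phi|<\kappa)}{2\kappa}\,dE.$$

For $n>n_1$, let $F_n$ be the density of the law of $Z_n$ weighted by $\|v^-\|_J/|w^-_n|$. A change of variables shows that $F_{n+1}=KF_n$. Let $F^+$ be the corresponding weighted density of $u^+_{n_2}/w^+_{n_2}$. The left and right solutions at $n_2$ are independent. Fatou's lemma and Cauchy–Schwarz then bound the left side of (B5) by

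$$\int_I\|K^{n_2-n_1-1}\|\,\|F_{n_1+1}\|\,\|F^+\|\,dE. \tag{B6}$$

It remains to bound the last two norms. Let $f_n$ be the density of the law of $Z_{n_1+1}$ weighted by $r_n(w_n^-/w^-_{n_1+1})^2$. Conditional Cauchy–Schwarz bounds $F_{n_1+1}^2$ by $\sum_{n\in J}f_n$ times the unweighted probability density. Thus

$$\|F_{n_1+1}\|^2\le\sum_{n\in J}\|f_n\|_\infty.$$

Condition on the resistances to the right of $n$. The factor $(w_n^-/w^-_{n_1+1})^2$ is the Jacobian of the Möbius map from $Z_n+Er_n$ to $Z_{n_1+1}$. Transport with this weight preserves the supremum of a density.

So $\|f_n\|_\infty$ is at most the supremum of the density of $Z_n+Er_n$ weighted by $r_n$. With $\zeta=(x-Z_n)/E$, Eqs. (3) and (B4) give

$$\|f_n\|_\infty\le\sup_x\frac{\mathbb E[\zeta g(\zeta)]}{E}\le\frac W{2E}\sup_x\mathbb P(0<\zeta<r_n)\le\frac C{\varepsilon\ell}.$$

Reflection gives $\|F^+\|^2\le C|J'|/(\varepsilon\ell)$ in the same way. Substituting these bounds and (B1) in (B6) proves (B5).

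### 4. Both sublattices

Put $Q=\sum_{E_j\in I}\|\phi_j\|_J\|\phi_j\|_{J'}$ and $x=n_2-n_1$.

First let $\varepsilon\le1$, and let $J$ and $J'$ each consist of $\lceil\xi/\ell\rceil$ triples of blocks. Call a triple bad if $\Lambda_B>\lambda$. On the other triples, (A3) bounds $\phi_j$ by $C\lambda v^{(j)}$ in norm.

By (A4), the mean of $\sum_j\|\phi_j\|_J^2$ is at most $C\xi/\ell$. By (A1), (A4) and Cauchy–Schwarz, the bad triples contribute at most $C(\xi/\ell)\lambda^{-\delta/2}$ to it. Split both factors of $Q$ into good and bad parts. Equation (B5) and Cauchy–Schwarz give

$$\mathbb EQ\le C\frac\xi\ell\big(\lambda^2e^{-cx/\xi}+\lambda^{-\delta/4}\big).$$

Choosing $\lambda=e^{cx/(4\xi)}$ yields $\mathbb EQ\le C(\xi/\ell)e^{-c'x/\xi}$.

For $\varepsilon>1$ we have $\xi\le C$, and we take $J,J'$ to be single cells. Equation (1) replaces (A3) by

$$\|\phi_j\|_{\{n\}}\le C(1+b_{n-1}+b_n)\|v^{(j)}\|_{\{n-1,n\}},$$

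and completeness gives $\sum_j\|\phi_j\|^2_{\{n\}}\le2$. Calling a cell bad when $b_{n-1}+b_n>\lambda$, the same splitting gives $\mathbb EQ\le Ce^{-cx}$. Also $\mathbb EQ\le C\varepsilon^{-2}$, because $\sum_jE_j^2\|\phi_j\|_{\{n\}}^2\le b_{n-1}^2+3b_n^2$. The geometric mean of these bounds is $C\varepsilon^{-1}e^{-cx/2}$.

In the finite chain, $\|\chi_{J'}f(H)\chi_J\|_1\le2Q$. The bounds pass to $L\to\infty$ by strong resolvent convergence. Tile the half-lines $n\le0$ and $n>d$ with intervals of the above type. Summing over pairs of intervals proves (5). ∎

## APPENDIX C: PROOF OF LEMMA 3

Let $k=\lceil\ell\rceil\lceil\xi/\ell\rceil$, so that $\xi\le k\le4\xi$. Put $J=[-2k,-k)$ and $J'=[k,2k)$. Fix $z=E+i/\tau$ with $|E|\le\varepsilon$.

Set $\rho=s/\ell$, $\kappa=z\sqrt\rho$ and $\mathbf y_n=(u_n,\sqrt\rho\,w_n)$. Then $|\kappa|\le\sqrt2/\ell$ and $\mathrm{Im}\,\kappa=1/\xi$. The transfer matrix for $\mathbf y_n$ is

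$$T_n=\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix}\begin{pmatrix}1&\kappa x_n\\0&1\end{pmatrix},\qquad x_n=r_n/\rho.$$

We first bound products of these matrices with $r_n$ replaced by $\min(r_n,s)$. After this truncation, (4) gives $\mathbb Ex_n=1$ and $\mathbb Ex_n^2=\ell^2/\xi$.

Let $\bar T=\mathbb ET_n$, and write $\kappa=2\sin(\varphi/2)$. Then

$$\bar T^n=\cos n\varphi+\frac{\sin n\varphi}{\sin\varphi}(\bar T-\cos\varphi).$$

For small $\varepsilon$ we have $\|\bar T-\cos\varphi\|\le C|\sin\varphi|$ and $|\mathrm{Im}\,\varphi|\le C/\xi$. Thus $\|\bar T^n\|\le C$ for $|n|\le4k$.

The matrices $Y_n=\bar T^{-n}T_{-2k+n-1}\cdots T_{-2k}$ form a martingale. For $n<4k$,

$$\mathbb E\|Y_{n+1}\|_2^2\le(1+C|\kappa|^2\,\mathbb Ex_0^2)\,\mathbb E\|Y_n\|_2^2\le(1+C/\xi)\,\mathbb E\|Y_n\|_2^2.$$

Doob's inequality gives $\mathbb E\max_{n\le4k}\|Y_n\|_2^2\le C$. All the matrices have determinant one. Hence all truncated transfer matrices within $[-2k,2k]$ are bounded by $C\lambda^2$, except with probability $C\lambda^{-2}$.

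Two further events are needed. With probability at least $(1-1/\xi)^{4k}\ge c_0>0$, no resistance in $[-2k,2k)$ is truncated. By (A1) and Markov's inequality, at least half the blocks in each of $J$ and $J'$ have $y_B\ge1/\lambda$, except with probability $C\lambda^{-\delta}$. For a sufficiently large fixed $\lambda$, all three events hold together with probability at least $c_0/2$.

On this intersection, every solution satisfies $|\mathbf y_n|\ge c|\mathbf y_0|$ throughout $[-2k,2k]$. Equation (A2) gives $\sum_B|\mathbf y_n|^2\le C(1+1/y_B)\|\psi\|_B^2$. Therefore $\|\psi\|_J^2$ and $\|\psi\|_{J'}^2$ are both at least $c\xi|\mathbf y_0|^2$.

Let $\psi^\pm$ be the solutions that are square summable at $\pm\infty$. Their Wronskian $\mathcal W$ has modulus at most $|\mathbf y_0^-||\mathbf y_0^+|/\sqrt\rho$. On the same event,

$$\|\chi_{J'}G(z)\chi_J\|_2^2=\frac{\|\psi^-\|_J^2\,\|\psi^+\|_{J'}^2}{|\mathcal W|^2}\ge c\rho\xi^2=c\tau^2.$$

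Average this bound and integrate over $|E|\le\varepsilon$. Plancherel's identity gives

$$\int_0^\infty e^{-2t/\tau}\,\mathbb E\|\chi_{J'}U(t)\chi_J\|_2^2\,dt\ge c\,\varepsilon\tau^2.$$

The intervals are more than $\xi$ apart, so the expectation is at most $C\xi\Psi_\xi(t)$. By (13), $\Psi_\xi(t)\le(1+t/\tau)^2\sup_{0\le t'\le\tau}\Psi_\xi(t')$. Hence

$$\sup_{0\le t'\le\tau}\Psi_\xi(t')\ge c\,\varepsilon\tau/\xi=c/\ell. \qquad∎$$
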